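# Tight prophet inequalities for mixtures of i.i.d. random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler observes $n$ independent draws from a distribution chosen at random from $k$ known candidates, and selects one draw online. Fischer and Schewior showed that the optimal competitive ratio exceeds $1/e$ by $\Omega((k\log k)^{-2/3})$ and $O(k^{-2/3})$. We close this gap: the ratio is $1/e+\Theta(k^{-2/3})$. More generally, for every $k$ and $n$ we determine, up to absolute constants, how much the ratio exceeds the optimal success probability in the secretary problem. The guarantees can be attained without knowing the prior, and in the sense of stochastic dominance.

## 1. Introduction

An index $J\in\{1,\dots,k\}$ is drawn from a prior $\pi$. Given $J=j$, the values $X_1,\dots,X_n$ are independent draws from a distribution $F_j$ on $[0,\infty)$. A gambler knows $n,\pi,F_1,\dots,F_k$, but not $J$, and uses a randomized stopping time $\tau$, with $X_\infty=0$. Let $M=\max_iX_i$ and

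$$
c_{k,n}=\inf_{\pi,F_1,\dots,F_k:\ 0<\mathbb EM<\infty}\frac{\sup_\tau\mathbb EX_\tau}{\mathbb EM},\qquad c_k=\inf_n c_{k,n}.
$$

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants, independent of $k$, $n$ and the distributions.

### Previous results

Correa, Dütting, Fischer, Schewior and Ziliotto [2] introduced the problem and proved $c_k\to1/e$. They left open what can be achieved when $k$ or $n$ is small. The best known bounds are those of Fischer and Schewior [4]:

$$
(k\log k)^{-2/3}\lesssim c_k-1/e\lesssim k^{-2/3}.
$$

Their upper bound is obtained as $n\to\infty$. As reported in [4], AmaniHamedani et al. [1] independently proved $k^{-2}\lesssim c_k-1/e\lesssim k^{-1/2}$.

### New results

We remove the logarithm from the lower bound, which determines the order of $c_k-1/e$.

**Theorem 1.** For all $k\ge2$, $\;c_k-1/e\asymp k^{-2/3}$.

This follows from a tight result for each horizon. Let $h_i=\sum_{l=i}^{n-1}1/l$ for $1\le i\le n$. If $n\ge3$, then no $h_i$ equals $1$, because among two or more consecutive positive integers exactly one has the largest $2$-adic valuation. So there is a unique $r$ with $h_r>1>h_{r+1}$. Put

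$$
s_n=\frac rn h_r,\qquad \Delta_n=\min\{h_r-1,\ 1-h_{r+1}\}>0,
$$

and $s_2=1/2$. The number $s_n$ is the optimal success probability in the classical secretary problem.

**Theorem 2.** For all $k,n\ge2$, $\;c_{k,n}-s_n\asymp R(k,n)$, where

$$
R(k,n)=\begin{cases}
k^{-2/3}, & n\ge5,\ k\le n^3,\\
\min\{(nk)^{-1/2},\ (k\Delta_n)^{-1}\}, & n\ge5,\ k>n^3,\\
(k\log k)^{-1}, & n\in\{3,4\},\\
k^{-1}, & n=2.
\end{cases}
$$

**Theorem 3.** There is an absolute constant $c>0$ with the following property. For all $k,n\ge2$ and $F_1,\dots,F_k$, a single randomized stopping time satisfies

$$
\mathbb P(X_\tau>y\mid J=j)\ \ge\ \bigl(s_n+cR(k,n)\bigr)\,\mathbb P(M>y\mid J=j)
$$

for every $j$ and every $y\ge0$. The factor is $1/e+\Omega(k^{-2/3})$ uniformly in $n$.

We do not determine the leading constants.

### Method

Fischer and Schewior cut the line at about $\log k$ quantiles of each component, so that the two largest observations rarely share a cell. This is the source of their logarithm.

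We show that, for any partition, each component's contribution to this event is controlled by a single product of two cells. A new rule stops *before* the secretary cutoff when the two largest values seen so far lie in one of these $k$ rectangles. A second new rule rejects a record on the evidence of a random subsample of the past. Together they show that $O(k)$ cells suffice.

The first rule needs two observations before the cutoff, which is the case exactly when $n\ge5$. Theorem 2 shows that for $n=3,4$ a logarithm really occurs.

We also use several ideas from [4]: the estimates in Section 3.2, quantile cuts for $n=3,4$, rapidly growing payoffs, and the stopping surplus in Lemma 12. After exponentiating, the continuous model in Section 4.2 has a joint density depending only on the maximum, as in Gnedin's solution of the game of googol [5].

## 2. The secretary problem

A *record* is an observation larger than all earlier ones. A rule *wins* if it selects the overall maximum. Let $S_i$ be the rule that accepts the first record after position $i$. For distinct values in random order it wins with probability $\sigma_i=ih_i/n$ for $i\ge 1$, and $\sigma_0=1/n$; see [3]. Hence

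$$
\sigma_i-\sigma_{i-1}=\frac{h_i-1}{n},\qquad s_n=\sigma_r=\frac1n\sum_{i>r}(1-h_i).\tag{1}
$$

We have $r=1$ for $n=3,4$ and $r\ge2$ for $n\ge5$. Also $r<n/2$, since $1<h_r\le(n-r)/r$.

The expansion $h_i=\log(n/i)+\frac1{2i}-\frac1{2n}+O(i^{-2})$ gives $r=n/e+O(1)$ and $s_n=\frac1e+\frac{1-1/e}{2n}+O(n^{-2})$. Together with the classical inequality $s_n>1/e$, this yields

$$
r\asymp n,\qquad s_n-1/e\asymp1/n.\tag{2}
$$

Throughout, $m=n-1$.

## 3. Lower bounds

### 3.1. Setup

We work in a slightly more general model. The $F_j$ are atomless distributions on $(0,1)$, and selecting $x$ pays $v_J(x)$, where each $v_j$ is nonnegative and nondecreasing.

The original problem reduces to this one. Let $\bar F=\frac1k\sum_jF_j$, and use private uniform variables $\zeta_i\in[0,1]$ to form

$$
X_i'=\bar F(X_i-)+\zeta_i\bigl(\bar F(X_i)-\bar F(X_i-)\bigr).
$$

If $X_i$ has law $\bar F$, then $X'_i$ is uniform and $X_i=\bar F^{-1}(X_i')$ almost surely. Since $F_j\le k\bar F$ as measures, under each component $X_i'$ has density at most $k$. We take $v_j=\bar F^{-1}$ for every $j$.

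In the general model let $Y_1>\dots>Y_n$ be the order statistics. Normalize so that $\mathbb E\,v_J(Y_1)=1$, and let $V$ be the gambler's optimal expected payoff.

**Proposition 4.** In the general model, $V-s_n\gtrsim R(k,n)$.

Fix $\varepsilon\in(0,1]$ with $V\le s_n+\varepsilon$. We must show that $\varepsilon\gtrsim R(k,n)$. Assume $n\ge3$ until Section 3.5.

Let $\tilde{\mathbb P}$ be the probability measure with density $v_J(Y_1)$ with respect to $\mathbb P$. It has three useful properties.

- The arrival order of the ranks is uniform and independent of $(J,Y_1,\dots,Y_n)$.
- Given $(J,Y_1)$, the set $\{Y_2,\dots,Y_n\}$ is distributed as $m$ independent draws from $F_J$ conditioned to lie below $Y_1$.
- Every rule has expected payoff at least $\tilde{\mathbb P}(\text{win})$. Therefore

$$
\tilde{\mathbb P}(\text{win})\le s_n+\varepsilon\quad\text{for every rule.}\tag{3}
$$

Define

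$$
\gamma=\mathbb E\,v_J(Y_2),\qquad z=\sup_T\tilde{\mathbb P}(Y_2\le T<Y_1).
$$

A *partition* is a finite partition of $(0,1)$ into intervals, called *cells*. Write $x\sim y$ if $x$ and $y$ share a cell, and let $\mathcal D=\{(x,y):x\sim y\}$.

Let $g_j(dx)=n\pi_jv_j(x)F_j(dx)$, and let $\nu_j$ be the measure with distribution function $F_j^m$. The densities of order statistics give

$$
\tilde{\mathbb P}(J=j,\ Y_1\in dx,\ Y_2\in dy)=\mathbf 1\{y<x\}\,g_j(dx)\,\nu_j(dy).\tag{4}
$$

With $\phi_j=mF_j^{m-1}(1-F_j)$ and $\psi_j(x)=\nu_j\{y<x:y\sim x\}$, they also give

$$
\gamma=\sum_j\int\phi_j\,dg_j,\qquad \tilde{\mathbb P}(Y_1\sim Y_2)=\sum_j\int\psi_j\,dg_j,\qquad 1=\sum_j\int F_j^m\,dg_j.\tag{5}
$$

### 3.2. Estimates adapted from Fischer and Schewior

**Lemma 5.** We have $\gamma\lesssim\varepsilon$, $\;z\le n\varepsilon+\Delta_n$, and $z\lesssim\sqrt\varepsilon+1/n$.

*Proof.* The rule $S_r$ selects $Y_2$ if $Y_3$ arrives among the first $r$ observations, $Y_2$ arrives after position $r$, and $Y_1$ arrives after $Y_2$. This event has probability

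$$
\frac{r(n-r)(n-r-1)}{2n(n-1)(n-2)}\gtrsim1
$$

and is independent of $J$ and the order statistics. Thus $V-s_n\gtrsim\gamma$.

Fix $T$ and integers $0\le a<b\le n$. Consider the rule that rejects the first $a$ observations, accepts a record above $T$ at positions $a+1,\dots,b$, and accepts any record afterwards.

If $Y_1\le T$, this rule is $S_b$. If $Y_1>T$, it wins whenever $S_a$ does. If $Y_2\le T<Y_1$, it wins whenever $S_b$ does, and also whenever $Y_1$ arrives at one of the positions $a+1,\dots,b$. So (3) gives

$$
z\le\frac n{b-a}\bigl(\varepsilon+s_n-\min\{\sigma_a,\sigma_b\}\bigr).\tag{6}
$$

By (1), the choices $(a,b)=(r-1,r)$ and $(r,r+1)$ give $z\le n\varepsilon+\Delta_n$. For $(a,b)=(r-d,r)$ with $d=\lceil r\sqrt\varepsilon/2\rceil$, we get

$$
z\le\frac{n\varepsilon}d+h_{r-d+1}-1\le\frac{n\varepsilon}d+\frac d{r-d+1}\lesssim\sqrt\varepsilon+\frac1n,
$$

using $h_{r+1}<1$ and $r-d+1\ge r/2$. ∎

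**Lemma 6.** For every partition into $N$ cells,

$$
\tilde{\mathbb P}(Y_2\sim Y_3)\ge\frac1{4(1+(N-1)z)}.
$$

*Proof.* Number the cells in increasing order. Let $D$ be the difference between the cell numbers of $Y_1$ and $Y_2$. Then $\tilde{\mathbb E}D\le(N-1)z$.

Condition on $(J,Y_1)$, with $Y_1$ in cell $b$. Let $G_l$ be the probability that one of the other draws lies in the first $l$ cells, and put $u_l=G_l^{m/2}$. Thus $u_0=0$ and $u_b=1$.

Since $m\ge2$, convexity gives $m(G_l-G_{l-1})G_{l-1}^{m-1}\le2u_{l-1}(u_l-u_{l-1})$. The probability that $Y_2$ and $Y_3$ both lie in cell $l$ is therefore

$$
u_l^2-u_{l-1}^2-m(G_l-G_{l-1})G_{l-1}^{m-1}\ge(u_l-u_{l-1})^2.
$$

Also $\sum_{l\le b}u_l^2=1+\tilde{\mathbb E}[D\mid J,Y_1]$. By Cauchy–Schwarz,

$$
1=\Bigl(\sum_{l=1}^b(u_l-u_{l-1})(u_l+u_{l-1})\Bigr)^2\le4\,\tilde{\mathbb P}(Y_2\sim Y_3\mid J,Y_1)\bigl(1+\tilde{\mathbb E}[D\mid J,Y_1]\bigr).
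$$

Divide by the last factor, take expectations and apply Jensen's inequality. ∎

### 3.3. Two new rules

The *top pair* of a set consists of its largest and second-largest elements, in that order. For $2\le i\le m$, let $\mu_i$ be the law under $\tilde{\mathbb P}$ of the top pair of a uniformly random $i$-subset of $\{Y_2,\dots,Y_n\}$. Put

$$
t=\max\{2,\lceil r/2\rceil\},\qquad \mu=\mu_t.
$$

Then $t\asymp n$ and $t\le 2n/3$. A random $t$-subset of an $i$-set contains the top pair of that set with probability $t(t-1)/(i(i-1))$. Hence, as measures,

$$
\mu_i\le\frac{i(i-1)}{t(t-1)}\,\mu\qquad(t\le i\le m).\tag{7}
$$

Since $\mu_m$ is the law of $(Y_2,Y_3)$, Lemma 6 implies that every partition into $N$ cells satisfies

$$
\mu(\mathcal D)\gtrsim\frac1{1+(N-1)z}.\tag{8}
$$

**Lemma 7 (stopping early).** If $n\ge5$, then every Borel set $E\subseteq(0,1)^2$ satisfies

$$
\tilde{\mathbb P}\bigl((Y_1,Y_2)\in E\bigr)\lesssim\varepsilon+\mu(E).
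$$

*Proof.* Here $2\le t\le r$ and $r-t+1\asymp n$. Look at the first record after position $t-1$. Accept it if its position is at most $r$ and the top pair of the observations so far belongs to $E$. Otherwise follow $S_r$.

Let $t\le i\le r$. Given the unordered set of the first $i$ observations, the first record after position $t-1$ is at position $i$ with probability $(t-1)/(i(i-1))$.

If this set contains $Y_1$, accepting turns a loss of $S_r$ into a win. The set contains both $Y_1$ and $Y_2$ with probability $i(i-1)/(n(n-1))$. If the set does not contain $Y_1$, accepting loses at most one win, and the top pair has conditional law $\mu_i$. By (3) and (7),

$$
\begin{aligned}
\varepsilon&\ge\sum_{i=t}^r\frac{t-1}{i(i-1)}\left(\frac{i(i-1)}{n(n-1)}\tilde{\mathbb P}\bigl((Y_1,Y_2)\in E\bigr)-\mu_i(E)\right)\\
&\ge(r-t+1)(t-1)\left(\frac{\tilde{\mathbb P}((Y_1,Y_2)\in E)}{n(n-1)}-\frac{\mu(E)}{t(t-1)}\right).
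\end{aligned}
$$

Rearranging proves the lemma. ∎

**Lemma 8 (stopping late).** For every $n\ge3$ and every partition,

$$
\mu(\mathcal D)\lesssim\varepsilon+\tilde{\mathbb P}(Y_1\sim Y_2).
$$

*Proof.* Let $I\subseteq\{r+1,\dots,n-1\}$ be a set of positions, chosen below. Follow $S_r$, with one change. If it is about to stop at $i\in I$, draw a uniformly random $t$-subset of the first $i$ observations. If the top pair of this subset lies in $\mathcal D$, reject and accept the next record instead.

Let $H\subseteq[n]=\{1,\dots,n\}$ be the set of overall ranks of the first $i$ observations, with rank $1$ the largest. Let $U\subseteq H$ be the ranks of the random subset. Given $H$ and $U$, the rule $S_r$ stops at $i$ with probability $r/(i(i-1))$, independently of the order of the later observations. Rejecting then changes the winning probability by $\omega(\min H)$, where

$$
\omega(1)=-1,\qquad\omega(a)=\frac1{a-1}\quad(a\ge2).
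$$

Thus (3) gives

$$
\varepsilon\ge\sum_{i\in I}\frac r{i(i-1)}\,\tilde{\mathbb E}\Bigl[\omega(\min H)\,\mathbf 1\{\text{the top pair of }(Y_u)_{u\in U}\text{ is in }\mathcal D\}\Bigr].\tag{9}
$$

In each term, $U$ is a uniform $t$-subset of $[n]$ and $H$ is a uniform superset of size $i$. Both are independent of the order statistics.

We claim that $I$ can be chosen so that $\sum_{i\in I}r/(i(i-1))\gtrsim1$ and, for an absolute constant $\kappa>0$,

$$
\tilde{\mathbb E}[\omega(\min H)\mid U]\ge\kappa\qquad\text{whenever }i\in I\text{ and }1\notin U.\tag{10}
$$

The claim implies the lemma. If $1\in U$, the indicator in (9) can be nonzero only when $Y_1\sim Y_2$. The event $1\notin U$ has probability at least $1/3$, and given this event the top pair has law $\mu$. So each expectation in (9) is at least $\kappa\mu(\mathcal D)/3-\tilde{\mathbb P}(Y_1\sim Y_2)$.

We now prove the claim. For $n=3,4$ take $I=\{2\}$. Then $H=U$, and $\omega(\min H)\ge1/2$ when $1\notin U$.

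Let $n\ge5$, so that $i>t$, and fix $U$ with $1\notin U$. Let $a$ be the position of $\min(H\setminus U)$ in the increasing list of $[n]\setminus U$. Either $a=\min H=1$, or $2\le\min H\le a$. In both cases $\omega(\min H)\ge\omega(a)$.

Now $a$ is distributed as the minimum of a uniform $(i-t)$-subset of $[n-t]$. Consider the secretary problem with $n-t$ items. The mean of $\omega(a)$ is the winning probability of $S_{i-t}$ minus the probability that the best item is among the first $i-t$. Therefore

$$
\tilde{\mathbb E}[\omega(\min H)\mid U]\ge\kappa_{n,i}:=\frac{i-t}{n-t}\left(\sum_{l=i-t}^{n-t-1}\frac1l-1\right).
$$

As $n\to\infty$, we have $r/n\to1/e$ and $t/n\to1/(2e)$. Since

$$
\frac{1-1/(2e)}{2/5-1/(2e)}>3>e,
$$

there is an absolute $n_0$ such that $I=\{r+1,\dots,\lfloor2n/5\rfloor\}$ satisfies the claim for all $n\ge n_0$.

For the finitely many remaining $n\ge5$, take $I=\{r+1\}$. It suffices to check that $\kappa_{n,r+1}>0$. Since $2\le t\le r<n/2$,

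$$
\sum_{l=r+1-t}^{n-t-1}\frac1l\ \ge\ \sum_{l=r-1}^{n-3}\frac1l=h_r+\frac1{r-1}-\frac1{n-2}-\frac1{n-1}>h_r>1 .
$$

This proves the claim. ∎

### 3.4. A partition into $O(k)$ cells

**Lemma 9 (one rectangle per component).** For every partition there are cells $A_j,B_j$, $1\le j\le k$, such that $E=\bigcup_jA_j\times B_j$ satisfies

$$
\tilde{\mathbb P}(Y_1\sim Y_2)\le\gamma+(1+e)\,\tilde{\mathbb P}\bigl((Y_1,Y_2)\in E\bigr).
$$

*Proof.* Choose cells $A_j,B_j$, possibly equal, to maximize

$$
\beta_j=\tilde{\mathbb P}(J=j,\ Y_1\in A_j,\ Y_2\in B_j).
$$

Then $\sum_j\beta_j\le\tilde{\mathbb P}((Y_1,Y_2)\in E)$. By (5), it suffices to prove

$$
\int\psi_j\,dg_j\le\int\phi_j\,dg_j+(1+e)\beta_j.
$$

This is clear if $\psi_j\le\phi_j$ everywhere. Otherwise let $B$ be the lowest cell containing a point $x$ with $\psi_j(x)>\phi_j(x)$. The cells below $B$ contribute at most $\int\phi_j\,dg_j$ to the left side. The cell $B$ contributes at most $\beta_j$.

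Put $u=F_j(x)$. From $u^m\ge\psi_j(x)>mu^{m-1}(1-u)$ we get $u>1-1/n$, and hence $u^{m-1}\ge1/e$. Summing over the cells $A$ above $B$,

$$
\sum_{A>B}\nu_j(A)\le1-u^m\le m(1-u)\le e\,\phi_j(x)\le e\,\nu_j(B).
$$

These cells, if there are any, therefore contribute at most

$$
\sum_{A>B}g_j(A)\nu_j(A)\le e\max_{A>B}g_j(A)\,\nu_j(B)\le e\beta_j,
$$

where the last step uses (4). ∎

**Lemma 10.** If $n\ge5$, there is a partition into $N\lesssim k$ cells with $\mu(\mathcal D)\lesssim\varepsilon$.

*Proof.* We first show that any two cells $A,B$ of any partition satisfy

$$
\mu(A\times B)\le\mu(A\times A)+\mu(B\times B).\tag{11}
$$

Only the case where $A$ lies above $B$ needs proof. Given $(J,Y_1)$, the pair defining $\mu$ is the top pair of $t$ independent draws from a continuous distribution $G$. Its law is $\mathbf 1\{y<x\}K(x,y)\,G(dx)G(dy)$, where

$$
K(x,y)=t(t-1)\min\{G(x)^{t-2},G(y)^{t-2}\}.
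$$

This kernel is positive semidefinite, because $\min\{a,b\}=\int_0^\infty\mathbf 1\{a>s\}\mathbf 1\{b>s\}\,ds$ for $a,b\ge0$. Test it on $\mathbf 1_A-\mathbf 1_B$ and average over $(J,Y_1)$. The result is $2\mu(A\times A)+2\mu(B\times B)-2\mu(A\times B)\ge0$, which is (11).

The marginals of $\mu$ are atomless. Moving from left to right, we can therefore choose cells with $\mu(A\times A)=\varepsilon/k$, except that the last cell may have a smaller value. The process terminates because $\mu$ is a probability measure.

By (11), every product of two cells has $\mu$-measure at most $2\varepsilon/k$. So the set $E$ of Lemma 9 has $\mu(E)\le2\varepsilon$. Lemmas 5, 7 and 9 now give $\tilde{\mathbb P}(Y_1\sim Y_2)\lesssim\varepsilon$, and Lemma 8 gives $\mu(\mathcal D)\lesssim\varepsilon$. Finally $(N-1)\varepsilon/k\le\mu(\mathcal D)$, so $N\lesssim k$. ∎

### 3.5. Proof of Proposition 4

**The case $n\ge5$.** Lemma 10 and (8) give

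$$
\varepsilon(1+kz)\gtrsim1.
$$

Substituting the two bounds on $z$ from Lemma 5 yields both

$$
\varepsilon\gtrsim\min\{k^{-2/3},\ n/k\}\qquad\text{and}\qquad\varepsilon\gtrsim\min\{1,\ (nk)^{-1/2},\ (k\Delta_n)^{-1}\}.
$$

The first minimum equals $R(k,n)$ for $k\le n^3$, and the second equals $R(k,n)$ for $k>n^3$.

**The case $n\in\{3,4\}$.** Let $L=\lceil2\log_2k\rceil$. Cut at the $(1-2^{-l})$-quantiles of every $F_j$, for $1\le l\le L$. This gives $N\le1+kL$ cells.

If $F_j(x)\le1-2^{-L}$, the part of the cell of $x$ below $x$ has $F_j$-mass at most $1-F_j(x)$, so $\psi_j(x)\le\phi_j(x)$. Otherwise that mass is at most $2^{-L}$, so

$$
\psi_j(x)\le mF_j(x)^{m-1}2^{-L}\le6k^{-2}F_j(x)^m.
$$

By (5), $\tilde{\mathbb P}(Y_1\sim Y_2)\le\gamma+6k^{-2}$. Lemmas 5 and 8, and (8) with $z\le1$, now give $1/(k\log k)\lesssim\varepsilon+k^{-2}$.

This proves the bound for all $k$ above an absolute constant. Smaller $k$ follow by duplicating components and decreasing the implied constant.

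**The case $n=2$.** Equations (4), (5) and (6) remain valid. Accepting the first observation pays $(1+\gamma)/2$, so $\gamma\le2\varepsilon$. Taking $(a,b)=(0,1)$ in (6) gives $z\le2\varepsilon$.

Let $T_j$ be a median of $F_j$. By (4), $g_j((T_j,1))/2\le z$. Below $T_j$ we have $F_j\le1-F_j=\phi_j$. Thus (5) gives $1\le\gamma+2kz\le(4k+2)\varepsilon$. ∎

## 4. Upper bounds

### 4.1. Finding a planted observation

Let $p(x;y)\ge0$ be integrable on $\mathbb R\times\mathbb R^m$ and symmetric in $y=(y_1,\dots,y_m)$. Write $|p|$ for its integral, and put $\Omega=\{\max_ly_l<x\}$.

Insert the *planted* value $x$ at a uniformly random position in the sequence $y$. Let $W(p)$ be the supremum, over stopping rules, of the $p$-measure of selecting the planted value. Then $W$ is monotone, subadditive and positively homogeneous, and $W(p)\le|p|$. In particular, $W$ is continuous in $L^1$.

**Lemma 11.** Let $C_1,\dots,C_d$ be consecutive bounded intervals, in increasing order. Let $v$ be a function on their union that is nondecreasing on each interval and bounded between two positive constants. Suppose

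$$
p(x;y)=\sum_{j=1}^kg_j(x)\prod_{l=1}^mf_j(y_l),
$$

with $f_j,g_j\ge0$ integrable and nonzero. Suppose that for each $j$ there are an index $a(j)$ and a constant $\kappa_j\ge0$ such that:

- $g_j$ vanishes outside $C_{a(j)}$, and $f_j$ vanishes above $C_{a(j)}$;
- $vf_j=\kappa_jg_j$ on $C_{a(j)}$.

Then $c_{k,n}\,|p\mathbf 1_\Omega|\le W(p)$.

*Proof.* Adding $\eta g_j/v$ to $f_j$ and letting $\eta\downarrow0$ at the end, we may assume $\kappa_j>0$. Rescaling $f_j$ and $g_j$, we may assume that each $f_j$ is a probability density.

Define $v_b=b^av$ on $C_a$, and $v_b=0$ below $C_1$. For large $b$, this function is nondecreasing. Take the prior $\pi_j\propto b^{-a(j)}/\kappa_j$, and let component $j$ be the law of $v_b(Z)$, where $Z$ has density $f_j$. Put

$$
p_b(x;y)=\sum_j\frac{b^{-a(j)}v_b(x)f_j(x)}{\kappa_j}\prod_lf_j(y_l).
$$

Up to a common positive factor, the prophet earns $|p_b\mathbf 1_\Omega|$, and a gambler who sees the underlying variables $Z$ earns $W(p_b)$. Hence $c_{k,n}|p_b\mathbf 1_\Omega|\le W(p_b)$.

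The fraction in the $j$th term equals $g_j$ on $C_{a(j)}$, and its integral elsewhere tends to zero as $b\to\infty$. So $p_b\to p$ in $L^1$, which proves the lemma. ∎

**The case $n=2$.** Take $C_j=(j-1,j]$, $g_j=\mathbf 1_{C_j}$ and $f_j=\mathbf 1_{(j-2,j-1]}$, with $v=1$ and $\kappa_j=0$. Then $|p\mathbf 1_\Omega|=k$ and

$$
W(p)=\frac12\int\max\Bigl\{\sum_jg_j,\ \sum_jf_j\Bigr\}=\frac{k+1}2.
$$

Thus $c_{k,2}\le\frac12+\frac1{2k}$. From now on, $n\ge3$.

Let $p$ be supported on $\Omega$. For $y_1,\dots,y_{i-1}<x$ define the following functions of $(y_1,\dots,y_{i-1},x)$:

$$
\begin{aligned}
P_i[p]&=\int p(x;y_1,\dots,y_m)\,dy_i\cdots dy_m,\\
Q_i[p]&=\sum_{l=i}^m\int p(x';y_1,\dots,y_{i-1},x,y_{i+1},\dots,y_m)\,\mathbf 1\{y_{i+1},\dots,y_l<x\}\,dx'\,dy_{i+1}\cdots dy_m.
\end{aligned}
$$

Here $P_i/n$ is the density of seeing $y_1,\dots,y_{i-1},x$ with $x$ planted. Likewise $Q_i/n$ is the density of seeing this history with the next record planted. Both are linear and monotone in $p$, and $Q_n=0$.

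**Lemma 12.** If $p$ is supported on $\Omega$, then

$$
W(p)\le s_n|p|+\frac1n\sum_{i\le r}\int(P_i-Q_i)_++\frac1n\sum_{i>r}\int(Q_i-P_i)_+.
$$

*Proof.* The planted value is the last record, so we may consider only rules that stop at records or not at all. Let $a_i$ indicate that position $i$ is planted, with $a_\infty=0$. Let $b_i$ indicate that position $i$ is a record and the next record is planted. Telescoping along the records gives

$$
a_\tau=\sum_{i=1}^n\mathbf 1\{\tau\le i\}(a_i-b_i).
$$

The event $\{\tau\le i\}$ depends only on the first $i$ observations and private randomness. Integrating gives $W(p)\le\frac1n\sum_i\int(P_i-Q_i)_+$.

We have $\int P_i=|p|$. By symmetry in $y$, the $l$th term of $Q_i$ integrates to $|p|/l$, so $\int Q_i=h_i|p|$. For $i>r$ write $(P_i-Q_i)_+=P_i-Q_i+(Q_i-P_i)_+$, and use (1). ∎

### 4.2. The case $n\ge5$

The estimates in this subsection hold for all $n\ge3$. Fix $\delta\in(0,1]$, and put

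$$
\theta=\frac{\delta r}2,\qquad w(x)=\frac\theta2e^{-\theta|x|},\qquad p^0(x;y)=w(x)\prod_{l=1}^me^{y_l-x}\,\mathbf 1_\Omega.
$$

Then $|p^0|=1$. Write $P_i^0=P_i[p^0]$ and $Q_i^0=Q_i[p^0]$. Direct integration gives

$$
P_i^0=w(x)\prod_{l<i}e^{y_l-x},\qquad\frac{Q_i^0}{P_i^0}=\sum_{l=i}^m\int_0^\infty\frac{w(x+u)}{w(x)}e^{-lu}\,du.
$$

The $l$th integral is at least $1/(l+\theta)$. If $l>r$, it is also at most $1/(l-\theta)\le1/l+2\theta/l^2$.

For $l\ge r$ use $1/(l+\theta)\ge1/l-\theta/l^2$, and for $l<r$ use $1/(l+\theta)\ge1/n$. Since $\sum_{l\ge r}l^{-2}\le2/r$ and $\sum_{l>r}l^{-2}\le1/r$, we obtain

$$
\begin{aligned}
1-Q_i^0/P_i^0&\le\delta-\Delta_n-(r-i)/n&&(i\le r),\\
Q_i^0/P_i^0-1&\le\delta-\Delta_n-(i-r-1)/n&&(i>r).
\end{aligned}\tag{12}
$$

Lemma 12 now gives

$$
W(p^0)-s_n\le\frac2n\sum_{d\ge0}\Bigl(\delta-\Delta_n-\frac dn\Bigr)_+\le\Bigl(\delta^2+\frac{2\delta}n\Bigr)\mathbf 1\{\delta>\Delta_n\}.\tag{13}
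$$

Next we approximate $p^0$ from below by $k$ components. Let $\Lambda$ be the distribution function with density $\rho(x)=\frac\theta4e^{-\theta|x|/2}$. Define $x_0<\dots<x_k$ by $\Lambda(x_j)=(j+1)/(k+2)$, and put

$$
C_j=(x_{j-1},x_j],\qquad\lambda_j=x_j-x_{j-1},\qquad w_j=\sup_{C_j}w.
$$

Since $\rho=\frac\theta2\min\{\Lambda,1-\Lambda\}$, it varies by a factor of at most $2$ on each $C_j$. So $\lambda_j\sup_{C_j}\rho\le2/k$. Using $w=8\rho^2/\theta$ for the first bound below, and direct computation for the others,

$$
w_j\lambda_j^2\le\frac{32}{\theta k^2},\qquad\int_{\mathbb R\setminus(x_0,x_k]}w\le\frac4{k^2},\qquad x_k-x_0=\frac4\theta\log\frac{k+2}2.\tag{14}
$$

Let

$$
f_j(y)=e^{y-x_{j-1}}\mathbf 1\{y\le x_{j-1}\},\qquad g_j(x)=w(x)e^{-m(x-x_{j-1})}\mathbf 1_{C_j}(x),
$$

and set $p^1(x;y)=\sum_jg_j(x)\prod_lf_j(y_l)$. Then $p^1=p^0$ when, for some $j$, we have $x\in C_j$ and all $y_l\le x_{j-1}$. Elsewhere $p^1=0$.

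The mass of $p^0-p^1$ on $\{x\in C_j\}$ is at most $mw_j\lambda_j^2$. By (14) and $r\asymp n$, it follows that $1-|p^1|\lesssim1/(\delta k)$.

Lemma 11, with $v=1$ and $\kappa_j=0$, gives $c_{k,n}|p^1|\le W(p^1)\le W(p^0)$. As $c_{k,n}\le1$, we get $c_{k,n}\le W(p^0)+1-|p^1|$. With (13), this yields

$$
c_{k,n}-s_n\lesssim\frac1{\delta k}+\Bigl(\delta^2+\frac\delta n\Bigr)\mathbf 1\{\delta>\Delta_n\}.
$$

It remains to choose $\delta$.

- For $k\le n^3$, the choice $\delta=k^{-1/3}$ gives $O(k^{-2/3})$.
- For $k>n^3$, the choice $\delta=\sqrt{n/k}<1/n$ gives $O((nk)^{-1/2})$.
- For every $k$, the choice $\delta=\Delta_n$ gives $O(1/(k\Delta_n))$.

These are the required upper bounds for $n\ge5$.

### 4.3. The case $n\in\{3,4\}$

Here $r=1$. Use the construction above with the constant $\delta=\Delta_n/2$, so that $\theta\asymp1$. By (12),

$$
Q_1^0\ge(1+\delta)P_1^0,\qquad Q_i^0\le(1-\delta)P_i^0\quad(i\ge2).\tag{15}
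$$

The loss of order $1/k$ in Section 4.2 came from samples in which another observation shares the planted value's cell. We restore almost all of this mass with one further component per cell.

Let $k$ be large and put $L=k^{1/20}$. Call $C_j$ *short* if $\lambda_j\le k^{-1/2}$. By (14), only $O(\sqrt k\log k)$ cells are not short. For $x\in C_j$ put $\xi(x)=(x-x_{j-1})/\lambda_j$. For each short cell define

$$
\hat g_j(x)=w_jL^{\xi(x)-2}\mathbf 1_{C_j}(x),\qquad\hat f_j(y)=f_j(y)+L^{2-\xi(y)}\mathbf 1_{C_j}(y).
$$

Then $\int\hat f_j\le2$ and $\int\hat g_j\le w_j\lambda_j/L$. Set

$$
\hat p(x;y)=\sum_{j\text{ short}}\hat g_j(x)\prod_l\hat f_j(y_l),\qquad p=p^1+\hat p.
$$

This has at most $2k$ components. Lemma 11 applies with $v=L^{2\xi}$, because $v\hat f_j=(L^4/w_j)\hat g_j$ on $C_j$. Therefore

$$
c_{2k,n}\,|p\mathbf 1_\Omega|\le W(p).\tag{16}
$$

**Step 1: $p$ covers almost all of $p^0$.** Suppose $(x;y)\in\Omega$, with $x$ and some $y_l$ in the same short cell $C_j$. Then

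$$
\hat g_j(x)\hat f_j(y_l)=w_jL^{\xi(x)-\xi(y_l)}\ge w(x)e^{y_l-x}.
$$

Every other coordinate satisfies $\hat f_j(y_{l'})\ge e^{y_{l'}-x}$, so $\hat p\ge p^0$ at this point. If $x$ lies in a short cell and no $y_l$ shares it, then $p^1=p^0$. Thus $p\ge p^0$ whenever $x$ lies in a short cell. By (14),

$$
|(p^0-p)_+|\le\frac4{k^2}+m\sum_{j\text{ not short}}w_j\lambda_j^2\lesssim k^{-3/2}\log k.\tag{17}
$$

**Step 2: $p$ has little mass outside $\Omega$.** A union bound over the coordinate exceeding $x$ gives

$$
|p\mathbf 1_{\Omega^c}|\lesssim\sum_{j\text{ short}}w_j\iint_{x,y\in C_j,\ x<y}L^{-(y-x)/\lambda_j}\,dx\,dy\le\sum_j\frac{w_j\lambda_j^2}{\log L}\lesssim\frac1{k\log k}.\tag{18}
$$

**Step 3: the added mass does not change the optimal decisions.** Let $q=\hat p\mathbf 1_\Omega$. On a short cell $w_j\asymp w(x)$, so

$$
P_1[q]\lesssim P_1^0/L.\tag{19}
$$

For $2\le i\le m$ and $y_1,\dots,y_{i-1}<x$, the definition of $Q_i$ gives

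$$
Q_i[q]\lesssim\frac1L\sum_{j\text{ short}}w_j\lambda_j\,\hat f_j(x)\prod_{l<i}\hat f_j(y_l).
$$

Cells entirely below $x$ contribute nothing. If $x\le x_{j-1}$, then

$$
\hat f_j(x)\prod_{l<i}\hat f_j(y_l)=e^{-i(x_{j-1}-x)}\,\frac{P_i^0}{w(x)}.
$$

Short cells have length at most $1$, so

$$
\sum_{j\text{ short}:\ x\le x_{j-1}}w_j\lambda_je^{-i(x_{j-1}-x)}\lesssim\int_0^\infty w(x+u)e^{-iu}\,du\lesssim w(x).
$$

These cells therefore contribute $O(P_i^0/L)$.

Finally, if $x$ lies in a short cell $C_j$, then $\hat f_j(y)\lesssim L^2e^{y-x}$ for all $y\le x$. This cell contributes $O(\lambda_jL^{2i}P_i^0)$, which is $O(k^{-1/5}P_i^0)$ because $i\le3$. Recalling that $Q_n=0$, we conclude that

$$
Q_i[q]\lesssim P_i^0/L\qquad(2\le i\le n).\tag{20}
$$

Now put $p'=\max\{p^0,p\mathbf 1_\Omega\}$. Since $p^1\le p^0$, we have $p^0\le p'\le p^0+q$. For large $k$, (15), (19) and (20) imply

$$
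P_1[p']\le Q_1[p'],\qquad Q_i[p']\le P_i[p']\quad(i\ge2).
$$

So $W(p')\le s_n|p'|$ by Lemma 12.

**Conclusion.** By (17) and (18),

$$
\begin{aligned}
W(p)&\le W(p')+|p\mathbf 1_{\Omega^c}|\\
&\le s_n|p\mathbf 1_\Omega|+|(p^0-p)_+|+|p\mathbf 1_{\Omega^c}|\\
&\le s_n|p\mathbf 1_\Omega|+O\Bigl(\frac1{k\log k}\Bigr).
\end{aligned}
$$

For large $k$, (17) also gives $|p\mathbf 1_\Omega|\ge1/2$. Hence (16) yields $c_{2k,n}-s_n\lesssim1/(k\log k)$. An odd number of components is covered by monotonicity in $k$, and bounded $k$ by increasing the constant.

Together with Proposition 4, this proves **Theorem 2**. ∎

## 5. Proofs of Theorems 1 and 3

For all $k,n\ge2$,

$$
s_n-1/e+R(k,n)\gtrsim k^{-2/3}.\tag{21}
$$

Indeed, if $n\ge\max\{5,k^{1/3}\}$, then $R(k,n)=k^{-2/3}$. Otherwise (2) gives $s_n-1/e\gtrsim k^{-1/3}$.

**Proof of Theorem 1.** The lower bound follows from Theorem 2, (21) and $c_{k,1}=1$. The upper bound, already known from [4], follows by letting $n\to\infty$ in Theorem 2. ∎

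**Proof of Theorem 3.** Apply the transformation of Section 3.1, so that the observations have bounded densities on $(0,1)$.

A randomized stopping rule corresponds to functions $\alpha_i\in L^\infty((0,1)^i)$ with $\alpha_i\ge0$ and $\sum_i\alpha_i\le1$ almost everywhere. Here $\alpha_i$ is the probability of $\tau=i$ given the observations. Conversely, any such tuple is implemented by drawing a uniform $\zeta$ and stopping once $\alpha_1+\dots+\alpha_i\ge\zeta$. These tuples form a convex, weak-* compact set $\mathcal A$.

Let $c$ be the constant in Proposition 4. Each functional

$$
\Phi_{j,y}(\alpha)=\mathbb P(X_\tau>y\mid J=j)-\bigl(s_n+cR(k,n)\bigr)\,\mathbb P(M>y\mid J=j)
$$

is affine and weak-* continuous on $\mathcal A$.

Suppose some finite family of the constraints $\Phi_{j,y}\ge0$ cannot be satisfied. Then the image of $\mathcal A$ under these functionals is a compact convex set disjoint from the nonnegative orthant. Strict separation gives weights $\eta_{j,y}\ge0$ with

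$$
\sup_{\alpha\in\mathcal A}\sum_{j,y}\eta_{j,y}\Phi_{j,y}(\alpha)<0.
$$

Take the uniform prior and the nondecreasing payoffs $v_j(x)=\sum_y\eta_{j,y}\mathbf 1\{\bar F^{-1}(x)>y\}$. The last inequality says that the gambler's value is strictly less than $s_n+cR(k,n)$ times the prophet's. This contradicts Proposition 4.

So every finite family of constraints can be satisfied. By compactness, one rule satisfies all of them. The last assertion of the theorem follows from (21). ∎

## References

[1] AmaniHamedani et al., 2026. Concurrent work, cited as reported in the introduction of [4].

[2] J. Correa, P. Dütting, F. Fischer, K. Schewior and B. Ziliotto. Unknown I.I.D. prophets: better bounds, streaming algorithms, and a new impossibility. *ITCS 2021*. arXiv:2007.06110.

[3] T. S. Ferguson. Who solved the secretary problem? *Statistical Science* 4 (1989), 282–289.

[4] F. Fischer and K. Schewior. Prophet inequalities for mixtures of I.I.D. random variables. arXiv:2611.34264, 2026.

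[5] A. V. Gnedin. A solution to the game of googol. *Annals of Probability* 22 (1994), 1588–1595.
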